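# Global Suppression of Chaos in Mutually Coupled Generalized Lorenz Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two generalized Lorenz systems coupled through non-linear controls were observed, in simulations from one initial state, to stay synchronized and lose their chaos once the scale factor of the coupling reaches 0.083. We prove stronger statements for the same equations. First, we find the exact scale factor at which synchronized steady states become stable, for every control parameter σ in [0,1]. Second, for an explicit interval of scale factors and a matched σ, almost every initial state in the six-dimensional phase space converges exponentially to a synchronized steady state. The upper end of this interval is sharp. Third, with unequal control parameters, every bounded solution synchronizes and comes to rest at arbitrarily small scale factors. We also show that bounded solutions cannot sustain anti-synchronization of all three variables when the control parameters are equal and non-zero.

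## 1. Introduction

Chaos can be removed by feedback applied to one system [1,2] or by letting several systems interact [3]. Non-linear coupling in particular can bring identical oscillators to rest [4,5]. Such results usually rest on simulation and linear stability analysis, which leave open what happens far from the steady state.

RamiyaGowse, Palanivel, Satyanarayana and Sivaprakasam [6] coupled two generalized Lorenz systems (GLS) mutually, following their work on master–slave coupling [7]. From one initial state they found synchronized chaos at scale factors 0.07 and 0.082, and no chaos at 0.083 and 0.14. We know of no later proof of suppression for this system.

Global convergence is known for a single Lorenz system. At the classical parameters, Leonov's method gives it for Rayleigh numbers below about 4.6 [8], and Parker's computer-assisted proof reaches 12 [9]. These results need a damped second variable. In the main case below, the coupling makes that variable anti-damped.

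In this paper we keep the equations of [6] and prove suppression together with synchronization. The main result is Theorem 2, which covers almost every initial state of the pair. No simulation is used, and all decimals are evaluations of displayed formulas.

## 2. System Description

With β = −c and a common scale factor s, the system of [6] is

$$\dot x=F(x)+s\,u(x,E),\qquad \dot y=F(y)+s\,u(y,E),\qquad E_i=y_i+\sigma_ix_i,\tag{1}$$

$$F(x)=\begin{pmatrix}a(x_2-x_1)\\ bx_1+dx_2-x_1x_3\\ x_1x_2-\beta x_3\end{pmatrix},\qquad 
u(x,E)=\begin{pmatrix}-(b+\sigma_3x_3)E_2+\sigma_2x_2E_3\\ (\sigma_1\sigma_3+\sigma_2)x_1x_3+(E_3-a)E_1+2\beta E_2\\ -(\sigma_1\sigma_2+\sigma_3)x_1x_2-E_1E_2\end{pmatrix}.$$

We assume a, β > 0 and −b < d < 0. This includes the family

$$a=10+\tfrac{25}{29}k,\quad b=28-\tfrac{35}{29}k,\quad \beta=\tfrac83+\tfrac{k}{87},\quad d=k-1,\qquad 0\le k<1 .$$

The value k = 1/2 is the one used in [6], and k = 0 is the classical Lorenz system. A state is *synchronized* if x = y. A solution is *bounded* if it is bounded for t ≥ 0.

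We use a standard consequence of the center-stable manifold theorem [10] and a countable covering.

**(N)** If every equilibrium in a set has an eigenvalue with positive real part, the initial states converging to points of that set have Lebesgue measure zero.

The origin is always such an equilibrium. Indeed, the first two components of y − x are governed there by $J_0=\begin{pmatrix}-a&a\\ b&d\end{pmatrix}$, whose determinant is negative. The coupling can therefore stabilize only non-zero states.

Throughout, σ₁ = σ₂ = σ, and

$$\theta=s(1+\sigma),\quad A=a-\theta b,\quad B=b-\theta a,\quad p=d+2\beta\theta,\quad \lambda=a-p,\quad D=AB+ap .$$

Suppose also that σ₃ = σ ≠ −1, as in the analysis of [6]. Put

$$m=\frac{y+\sigma x}{1+\sigma},\quad w=\frac{y-x}{1+\sigma},\quad n=\sigma\theta,\quad \mu=1-n,\quad \kappa=1-\theta-2n .$$

Substituting x = m − w and y = m + σw in (1) gives exactly

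$$\begin{aligned}\dot m_1&=-am_1+Am_2,\\ \dot m_2&=Bm_1+pm_2-\kappa m_1m_3-\mu\sigma w_1w_3,\\ \dot m_3&=-\beta m_3+\kappa m_1m_2+\mu\sigma w_1w_2,\end{aligned}\tag{2}$$

$$\begin{aligned}\dot w_1&=-aw_1+(a+nm_3)w_2-nm_2w_3,\\ \dot w_2&=bw_1+dw_2-\mu\,[m_1w_3+m_3w_1+(\sigma-1)w_1w_3],\\ \dot w_3&=-\beta w_3+\mu\,[m_1w_2+m_2w_1+(\sigma-1)w_1w_2].\end{aligned}\tag{3}$$

If w = 0 or μ = 0, system (2) is closed. When Aκ ≠ 0, the variables X = κm₁/√2, Y = Aκm₂/√2, Z = Aκm₃ turn it into

$$\dot X=Y-aX,\qquad \dot Y=(r-Z)X+pY,\qquad \dot Z=-\beta Z+2XY,\qquad r=AB.\tag{4}$$

For D > 0, the synchronized equilibria are the origin and a symmetric pair C±, at which

$$m_3=Z_0/\kappa,\qquad m_1m_2=\beta Z_0/\kappa^2,\qquad m_1=(A/a)m_2,\qquad Z_0=D/A.\tag{5}$$

The characteristic polynomial of (4) at C± is

$$\nu^3+(\lambda+\beta)\nu^2+\beta(\lambda+D/a)\nu+2\beta D.\tag{6}$$

## 3. Suppression of Chaos

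### 3.1 The exact onset

**Theorem 1.** *Let k = 1/2, σ₁ = σ₂ = σ₃ = σ ∈ [0,1] and 0 ≤ θ < 1/3. The cubic*

$$h(\theta)=a\lambda(\lambda+\beta)-(a+p-\beta)D$$

*has exactly one zero θ_H in [0,1/3], and 0.146 < θ_H < 0.148. The states C± are exponentially stable in ℝ⁶ if s > θ_H/(1+σ), and unstable if s < θ_H/(1+σ).*

*Proof.* Here a = 605/58, b = 1589/58 and β = 155/58. In the stated range A, κ and D are positive. As usual for synchronized states [11], the linearization splits into an m-block and a w-block.

By (6), the m-block is stable if h > 0 and unstable if h < 0. On [0,1/3] we have D′ < −613, D < 281, λ < 10.94 and a + p − β > 7.25. Hence

$$h'=-(a+p-\beta)D'-2\beta a(2\lambda+\beta)-2\beta D>4444-1370-1502>0 .$$

Also h(0.146) < −3 and h(0.148) > 3. It remains to show that the w-block is stable for 0.146 ≤ θ < 1/3.

Put e = 1/2, τ = A/a, P = a + nm₃ and Q = μm₃ − b. In this range τ < 0.617, so

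$$Z_0'=-a+(2\beta+db/a)/\tau^2>0 .$$

Evaluating at the endpoints gives 26.3 < Z₀ < 34.3. It follows that

$$\kappa P=a(1-\theta)+n(Z_0-2a)\ge a(1-\theta),\qquad \kappa Q=Z_0-b(1-\theta)+n(2b-Z_0)>0.$$

The characteristic polynomial ν³ + c₁ν² + c₂ν + c₃ of the w-block has the positive coefficients

$$\begin{aligned}c_1&=a+\beta+e,\\ c_2&=ae+a\beta+e\beta+PQ+n\mu m_2^2+\mu^2m_1^2,\\ c_3&=ae\beta+\beta PQ+a\mu^2m_1^2+en\mu m_2^2+\mu(a\mu+bn)m_1m_2 .\end{aligned}$$

Let T₀ = (a+e)(a+β)(β+e) ≈ 454.4 and G = a − (β+e)τ > 0. Then

$$c_1c_2-c_3=T_0+(a+e)PQ-\mu m_1m_2\Big[G+n\Big(b-G-\frac{a+\beta}{\tau}\Big)\Big].$$

The coefficient of n in the bracket is negative, because (a+β)/τ − (β+e)τ > 19 > b − a. Using 0 < μ ≤ 1 and κ² ≥ (1−θ)² − 4n(1−θ), we get

$$\begin{aligned}\kappa^2(c_1c_2-c_3)\ge{}& Z_0\,[a(a+e)(1-\theta)-\beta G]-[ab(a+e)-T_0](1-\theta)^2\\&+n(1-\theta)\,[a(a+e)(2b-Z_0)-4T_0].\end{aligned}$$

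The last bracket exceeds 2300 − 1820 > 0. The first line on the right is at least

$$26.3\,(94.6-136.3\,\theta)-2670\,(1-\theta)^2 .$$

This concave function exceeds 17 at θ = 0.146 and 106 at θ = 1/3. The Routh–Hurwitz criterion completes the proof. ∎

For σ = 1 the threshold lies between 0.073 and 0.074. The steady states are then unstable at s = 0.07 and stable at s = 0.083 and 0.14, which is consistent with [6]. Local stability does not exclude chaos elsewhere in phase space, so we turn to global statements.

### 3.2 Suppression from almost every initial state

On the curve sσ(1+σ) = 1 we have μ = 0. The mean m then obeys (4) whether or not the oscillators are synchronized, and (3) is linear in w. We first need a convergence result for (4) with p ≥ 0. Define

$$\ell=\lambda-\frac\beta2,\qquad D_1=D+\frac{\beta\ell}2,\qquad \Lambda=\frac{\beta}{2a}\Big(a^2+\frac{(a-\beta)D}{a+\beta-2p}\Big).$$

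**Lemma.** *Let 0 ≤ p < β < λ, r ≥ 0, D > 0 and 3D₁ ≤ (ℓ + a − β)². Suppose some number R satisfies*

$$2R\ge r+2\Lambda\Big(\frac p\beta+\frac{a+p}{a-\beta}\Big),\qquad R^2<4(R-r)(a+p)(\beta-p).\tag{7}$$

*Then every solution of (4) converges to an equilibrium, and C± are exponentially stable for (4).*

The proof uses three established tools: quartic auxiliary functions [12,13], identities between time averages [14], and contraction of areas [8,15]. We use the last in the following form, due to Li and Muldowney [16, Sections 2–3].

**(LM)** Let a C¹ vector field on ℝ³ have a compact absorbing set 𝒦. In fixed linear coordinates, let ν₁ ≥ ν₂ ≥ ν₃ be the eigenvalues of the symmetric part of its Jacobian. If

$$\limsup_{T\to\infty}\ \sup_{\text{orbits starting in }\mathcal K}\ \frac1T\int_0^T(\nu_1+\nu_2)\,dt<0,$$

then every non-wandering point is an equilibrium.

*Proof of the Lemma.* Put q = X², v = Y − aX, W = Z − q, γ = 2a − β and δ = p + β/4. Then

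$$\dot X=v,\qquad \dot v=-\lambda v+(D-q-W)X,\qquad \dot W=-\beta W+\gamma q .$$

The function H = ½(v + ℓX)² + ½(W − D₁)q + ¼q² satisfies

$$\dot H+\beta H=q\,[\delta q-\ell W+(\ell-\beta/2)D_1].\tag{8}$$

Since β < λ, we have 2δ + ℓ = a + p < γ.

*Step 1: all solutions are bounded.* Let K = |W(0)| + 1 and W̃ = W + Ke^{−βt}. Then W̃ obeys the same equation as W, and is positive. Choose C > max(D₁ + K, H(0)).

Whenever H ≤ CW̃, the definition of H gives (q − 2C)(q + 2W̃) ≤ 0, so q ≤ 2C. By (8), at such times

$$\frac d{dt}\big[e^{\beta t}(H-C\tilde W)\big]\le e^{\beta t}(2\delta+\ell-\gamma)\,Cq\le0 .$$

Thus H < CW̃ for all t ≥ 0. This bounds q, then W, then v.

*Step 2: the attractor.* Consider a non-zero solution bounded on all of ℝ, and let q̄ = sup q. Integration from −∞ gives

$$W(t)=\gamma\int_{-\infty}^te^{-\beta(t-t')}q(t')\,dt'>0,\qquad H\le CW,\qquad C=\frac{\delta\bar q+\ell D_1}{\gamma}.$$

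As in Step 1, q̄ ≤ 2 max(C, D₁). If C > D₁, this gives γC ≤ (2δ+ℓ)C, which is false. Hence H ≤ D₁W and q ≤ 2D₁.

The solutions bounded on ℝ therefore fill a bounded set 𝒜, which contains every ω-limit set. It follows that 𝒜 is a compact global attractor and has a compact absorbing neighbourhood [17].

Next, W ≥ q on 𝒜. At a point where W < q, the bound H ≤ D₁W gives (v + ℓX)² ≤ 3D₁q. Hence Xv ≤ (√(3D₁) − ℓ)q ≤ (a − β)q, and

$$(W-q)^{\cdot}+\beta(W-q)=2(a-\beta)q-2Xv\ge0 .$$

A negative value of W − q would thus grow without bound backwards in time, which is impossible on 𝒜.

*Step 3: averages.* Let ⟨·⟩ denote the mean with respect to an invariant probability measure on 𝒜. Averaging the derivatives of q, Z, Xv and ½v² + ½(W−D)q + ¼q² gives

$$\langle Xv\rangle=0,\quad \beta\langle Z\rangle=2a\langle q\rangle,\quad \langle qZ\rangle=\langle v^2\rangle+D\langle q\rangle,\quad 2\lambda\langle v^2\rangle=2a\langle q^2\rangle-\beta\langle qZ\rangle .$$

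Since Z ≥ 2q, the last expression is at most (a−β)⟨qZ⟩. Therefore ⟨v²⟩ ≤ (a−β)D⟨q⟩/(a+β−2p), and

$$\langle Y^2\rangle=\langle v^2\rangle+a^2\langle q\rangle\le\Lambda\langle Z\rangle .$$

Averaging the derivative of 2Y² + (Z − r)² gives ⟨Z²⟩ = r⟨Z⟩ + (2p/β)⟨Y²⟩.

*Step 4: areas contract.* By (7), ω = R − r is positive. In the coordinates (√ω X, Y, Z/√2), the symmetric part of the Jacobian is

$$\begin{pmatrix}-a&b_1&b_2\\ b_1&p&0\\ b_2&0&-\beta\end{pmatrix},\qquad b_1=\frac{R-Z}{2\sqrt\omega},\qquad b_2=\frac Y{\sqrt{2\omega}} .$$

Completing squares gives ν₃ ≥ −a − b₁²/(a+p) − b₂²/(a−β). The trace is p − a − β, so Step 3 yields

$$4\omega(a+p)\langle\nu_1+\nu_2\rangle\le R^2-4\omega(a+p)(\beta-p)+\Big[r-2R+2\Lambda\Big(\frac p\beta+\frac{a+p}{a-\beta}\Big)\Big]\langle Z\rangle .$$

The right side is negative by (7), because ⟨Z⟩ ≥ 0.

If the hypothesis of (LM) failed, a weak limit of averages along long orbit segments would be an invariant measure on 𝒜 with ⟨ν₁ + ν₂⟩ ≥ 0. So (LM) applies. Each ω-limit set is connected and consists of equilibria, of which there are three. It is therefore a single point.

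Finally, the point masses at C± give ν₁ + ν₂ < 0 there, so any complex pair of eigenvalues has negative real part. Real eigenvalues are negative because (6) has positive coefficients. ∎

**Theorem 2.** *Let σ₁ = σ₂ = σ₃ = σ > 0 and sσ(1+σ) = 1.*

*(i) Suppose A > 0, B ≥ a(1+θ), and the hypotheses of the Lemma hold. Then there is a closed set ℰ ⊂ ℝ⁶, an immersed manifold of dimension five, such that every solution of (1) starting outside ℰ converges exponentially to C₊ or C₋.*

*(ii) These hypotheses hold for*

$$k=\tfrac12,\quad \frac{16}{165}\le s<\frac{a^2}{b(a+b)}\approx0.105,\qquad\text{and for}\qquad k=0,\quad \frac1{12}\le s<\frac{25}{266}\approx0.094 .$$

*(iii) Both upper limits are sharp. At these limits, and at every larger s on the curve, the initial states that converge to an equilibrium have measure zero.*

*Proof.* Here θ = 1/σ, n = 1, μ = 0 and κ = −(1+θ). Thus m is autonomous, and

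$$\dot w_1=-aw_1+(a+m_3)w_2-m_2w_3,\qquad \dot w_2=bw_1+dw_2,\qquad \dot w_3=-\beta w_3.\tag{9}$$

(i) The origin of (4) is a hyperbolic saddle with a two-dimensional stable manifold. Let ℰ be the set of states whose mean m lies on this manifold. By the Lemma, ℰ is the complement of two open sets, on which m converges exponentially to the respective values (5).

At these values m₃ = −Z₀/(1+θ) ≤ −a, since Z₀ = B + ap/A ≥ B. The (w₁,w₂) block of (9) then has trace d − a < 0 and determinant −ad − b(a+m₃) > 0. So the matrix of the linear system (9) converges to a stable matrix, and w → 0 exponentially.

(ii) Since s = θ²/(1+θ), the two ranges are 4/11 ≤ θ < a/b and 1/3 ≤ θ < a/b. In both, A > 0, B > 23 > a(1+θ) and p > 0.

As θ grows, p increases and r decreases. The upper restrictions in the Lemma become harder to satisfy as p or r increases. It therefore suffices to check them at the upper bounds for p and r in the following table.

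| k | range of θ | p ≤ | r ≤ | R | right side of first condition in (7) | right side of second condition in (7) |
|---|---|---|---|---|---|---|
| 1/2 | [4/11, 0.37] | 1.48 | 11.1 | 41 | < 80.3 | > 1698 |
| 1/2 | [0.37, a/b) | 1.54 | 7 | 41 | < 75.9 | > 1843 |
| 0 | [1/3, 5/14) | 0.91 | 16.5 | 37 | < 73.8 | > 1571 |

Here 41² = 1681 and 37² = 1369. In every row p < β < λ, D₁ < 37 and ℓ + a − β > 15.

(iii) Now A ≤ 0 and p > 0. If A = 0, every equilibrium has m = 0. If A < 0, an equilibrium with m ≠ 0 satisfies (5), which forces m₁m₂ < 0, then Z₀ < 0, then m₃ > 0. So m₃ ≥ 0 at every equilibrium, and −ad − b(a+m₃) < 0. By (9) every equilibrium has a positive eigenvalue, and (N) applies. ∎

Theorem 2(i) extends to any number of oscillators. Let each xʲ obey ẋʲ = F(xʲ) + s u(xʲ,E), where E = (1+σ)m and m is a weighted mean of the xʲ. For μ = 0 these equations are affine in xʲ at given m. So m obeys (2), each xʲ − m obeys (9), and the same proof gives convergence outside a manifold of codimension one.

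### 3.3 Suppression at arbitrarily small scale factors

We now let σ₃ differ from σ. Given s > 0, define σ > 1 uniquely, and then σ₃, by

$$s=\frac{2\sigma}{(2\sigma+1)(\sigma^2-1)},\qquad \sigma_1=\sigma_2=\sigma,\qquad \sigma_3=\frac{\sigma^2-2\sigma-1}{2\sigma}.\tag{10}$$

Then θ = 2σ/((2σ+1)(σ−1)) increases with s and tends to 0 as s → 0. Assume d > −β/2, and consider the conditions

$$p<0,\qquad B>0,\qquad \sigma(\sigma-1)D\ge a(\sigma+1)B.\tag{11}$$

They hold for all small s, however large the Rayleigh parameter b is.

**Theorem 3.** *Let d > −β/2, and choose the control parameters by (10).*

*(i) Under (11), every bounded solution of (1) converges to the origin or to one of two synchronized equilibria, again denoted C±. These two are exponentially stable in ℝ⁶.*

*(ii) Suppose (√b − √a)² < 2β. Fix an initial state for which (x₁,x₂) is not on the stable eigenline of J₀. Then, for all sufficiently small s, its solution converges to C₊ or C₋.*

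*(iii) For 0 ≤ k < 1, the assumptions d > −β/2 and (√b − √a)² < 2β hold, and (11) is equivalent to θ < (1−k)/(2β). When this inequality fails, the initial states that converge to an equilibrium have measure zero.*

The threshold in (iii) is s ≈ 0.0076 for k = 1/2 and s ≈ 0.027 for k = 0.

*Proof.* Put mᵢ = Eᵢ/(1+σ) and Δᵢ = yᵢ − xᵢ for i = 1, 2. Also put z = y₃, η = y₃ − x₃, and

$$\alpha_1=\frac\sigma{2\sigma+1},\quad \alpha_2=\frac{\sigma+1}{2\sigma+1},\quad g=\frac{\alpha_2}{\sigma-1},\quad J(z)=\begin{pmatrix}-a&a+\alpha_1z\\ b-\alpha_2z&d\end{pmatrix}.$$

From (10) we have s(σ² + σ₃) = 1, s(1+σ₃) = 1/(2σ+1) and s(σ − σ₃) = g. With these identities, (1) becomes

$$\begin{aligned}\dot m_1&=-am_1+(A+gz)m_2,& \dot z&=-\beta z-\theta(1+\sigma)m_1m_2,\\ \dot m_2&=Bm_1+pm_2+\eta\Big(gm_1-\frac{\alpha_1\Delta_1}{1+\sigma}\Big),& \dot\eta&=-\beta\eta,\\ \dot\Delta&=J(z)\Delta-\eta\,(\theta\sigma_3y_2,\ \alpha_2x_1)^T.\end{aligned}\tag{12}$$

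(i) Let c₀² = gθ(1+σ)/2, and set X = c₀m₂, v = c₀(Bm₁ + pm₂), W = −gBz − X² and γ₀ = β + 2p. When η = 0,

$$\dot X=v,\qquad \dot v=-\lambda v+(D-X^2-W)X,\qquad \dot W=-\beta W-\gamma_0X^2.\tag{13}$$

Here 0 < γ₀ < β. This is the form in which the Lorenz system has a classical Lyapunov function, due to Yudovich (see [18]):

$$L=\tfrac12v^2+\tfrac12(W-D)X^2+\tfrac14X^4+\frac{\beta W^2}{4\gamma_0},\qquad \dot L=-\lambda v^2-\frac{(\beta W+\gamma_0X^2)^2}{2\gamma_0}.$$

Since γ₀ < β, L tends to +∞ at infinity. The equilibria of (13) are the origin and the pair with X² = −βD/(2p) and z = z\* = −D/(gB). At the pair, the characteristic polynomial is

$$\nu^3+(\lambda+\beta)\nu^2+(\lambda\beta+2X^2)\nu-4pX^2.\tag{14}$$

It is stable because 0 < −2p < β. Condition (11) says that a + α₁z\* ≤ 0, so J(z\*) is stable too. The linearization of (12) is block triangular, and hence C± are exponentially stable.

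Along a bounded solution of (12), the formula for L̇ holds up to O(e^{−βt}). By Barbalat's lemma, v → 0 and βW + γ₀X² → 0. On the ω-limit set, (m₁,m₂,z) therefore equals one of the three equilibria. There Δ is a bounded entire solution of a hyperbolic linear system, so Δ = 0.

(ii) Put ε = 1/σ, M = √ε (m₁,m₂), ζ = εz and ξ = ε^{3/2}ηΔ. With constants depending on the initial state, (12) gives

$$\begin{aligned}\dot M&=J_0M+(\tfrac12\zeta M_2,\,0)^T+O\big(\varepsilon(1+|\zeta|)|M|+|\xi|\big),\\ \dot\zeta&=-\beta\zeta-(1+O(\varepsilon))M_1M_2,\\ \dot\xi&=(J(z)-\beta)\xi+O(|\eta||\xi|+\varepsilon|M|).\end{aligned}\tag{15}$$

Let ρ₋ < 0 < ρ₊ be the eigenvalues of J₀, and let ρ₀ be the largest eigenvalue of its symmetric part. Then

$$\rho_0-\rho_+=\tfrac12\Big(\sqrt{(a+d)^2+(a+b)^2}-\sqrt{(a+d)^2+4ab}\Big)\le\tfrac12(\sqrt b-\sqrt a)^2<\beta .$$

The terms containing z cancel in the derivative of α₂ξ₁² + α₁ξ₂². For a suitable C, the quantity $N=(\alpha_2\xi_1^2+\alpha_1\xi_2^2)^{1/2}\exp(-C\int_0^t|\eta|)$ is uniformly comparable to |ξ| and satisfies

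$$\dot N\le(\rho_0-\beta+O(\varepsilon))N+O(\varepsilon|M|).\tag{16}$$

*Leaving the origin.* Let φ and ψ be the unstable and stable coordinates of M. By symmetry we may take φ(0) > 0. Initially φ is of exact order √ε, and

$$|\psi|\le K_1\varphi,\qquad N\le K_2\,\varepsilon\varphi\tag{17}$$

with K₁ and K₂ independent of ε. While (17) holds and φ ≤ φ₁, we have ζ = O(ε + φ₁²). Hence

$$\dot\varphi=(\rho_++O(\varepsilon+\varphi_1^2))\varphi,\qquad \dot\psi=\rho_-\psi+O(\varepsilon+\varphi_1^2)\varphi .$$

Both ρ₋ and ρ₀ − β are smaller than ρ₊. So (17) persists if we choose K₂ large, then φ₁ small, then ε small. Thus φ reaches φ₁ at a time T_ε → ∞, and ξ = O(ε) at that time.

*Reaching a stable state.* Any sequence ε → 0 has a subsequence along which (M,ζ)(T_ε + t) converges locally uniformly. By (16), ξ remains O(ε) on bounded t-intervals. The limit therefore solves the first two lines of (15) without error terms. It is non-zero and tends to the origin as t → −∞.

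This limiting system has the form (13) with p = d and D = a(b+d). Since L decreases from zero along the limit solution, that solution converges to a stable equilibrium (M\*,ζ\*) with ζ\* < 0. For small ε in the subsequence, (M,ζ) thus comes as close to this point as we wish, with ξ = O(ε) and η small.

*Remaining there.* Near this point use the norm

$$\|\xi\|^2=(\varepsilon b-\alpha_2\zeta^*)\,\xi_1^2-(\varepsilon a+\alpha_1\zeta^*)\,\xi_2^2,$$

which is uniformly equivalent to the Euclidean norm. The off-diagonal entries of J(z) contribute only (ζ − ζ\*)(bα₁ + aα₂)ξ₁ξ₂ to the derivative of ½‖ξ‖². In a small neighbourhood, this and the O(|η||ξ|) term are dominated by the negative diagonal entries.

Hence d‖ξ‖/dt ≤ −β‖ξ‖ + O(ε), and ξ stays O(ε). An O(ε) perturbation cannot drive (M,ζ) away from an exponentially stable equilibrium. The same norm, applied to Δ in (12), shows that Δ stays bounded.

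The solution is thus bounded and stays away from the origin, so by (i) it converges to C₊ or C₋. Since the sequence ε → 0 was arbitrary, this holds for all small ε.

(iii) We have −d ≤ 1 < β/2 and (√b − √a)² ≤ (√28 − √10)² < 2β. If p ≤ 0, then θ ≤ 3/16 and σ > 1/θ ≥ 16/3. It follows that A ≥ 4.75, B > 24, D/B > 4.2 and σ(σ−1)/(σ+1) > 3.6. As a < 11, the last two conditions in (11) hold. So (11) is equivalent to p < 0.

Now let p ≥ 0. At an equilibrium η = 0, and m₂ = 0 gives only the origin. If m₂ ≠ 0, then B ≠ 0, because B = 0 would force p > 0 and pm₂ = 0. So (13) applies and gives βD = −2pX². This is impossible for p = 0, where D > 0. For p > 0, the polynomial (14) has a positive root. Hence (N) applies. ∎

## 4. Co-existence of Synchronization and Anti-synchronization

In [6] the errors Eᵢ are reported to tend to zero, giving anti-synchronization of all three variables at σ = 1. The equations (1) do not allow a sustained bounded motion of this kind.

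**Proposition.** *Let σ₁ = σ₂ = σ₃ = σ ∉ {0, −1}, and let s be arbitrary. Every bounded solution with E → 0 converges to the origin. The initial states of such solutions have measure zero.*

*Proof.* On the ω-limit set m = 0, so (2) gives μw₁w₂ = μw₁w₃ = 0. System (3) then reduces to (ẇ₁,ẇ₂)ᵀ = J₀(w₁,w₂)ᵀ and ẇ₃ = −βw₃. Its only bounded entire solution is zero. The last claim follows from (N). ∎

A mixed state is possible. For σ = 1, equations (2) and (3) leave invariant the subspace m₁ = m₂ = w₃ = 0. On it the first two variables are anti-synchronized and the third is synchronized.

In the setting of Theorem 2(i), the exceptional set ℰ consists exactly of the states with E → 0. Phase space then splits into two open basins of synchronized rest and one manifold of anti-synchronization, which has measure zero.

## 5. Conclusion

The suppression of chaos seen along one trajectory in [6] holds, for explicit parameters, from almost every initial state and together with synchronization. The onset of stable synchronized steady states is s = θ_H/(1+σ) for all σ in [0,1]. With the control parameters (10), all bounded chaotic and periodic motion is removed at arbitrarily small scale factors.

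These results have three limits.

- For σ in [0,1], the result is local.
- The global theorems require the control parameters to be matched to s. Under a small mismatch, continuous dependence guarantees only that a given compact subset of the basins is attracted to the perturbed steady states.
- In Theorem 3, a small s is accompanied by a large σ, so the quadratic terms of the coupling are not small. There we have also not proved that, at a fixed s, the unbounded solutions form a set of measure zero.
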